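\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Cloaking by a fixed homogeneous elastic shell]{Cloaking due to anomalous localized resonance by a fixed homogeneous elastic shell beyond the quasi-static limit}
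\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cloaking due to anomalous localized resonance (CALR) for the three-dimensional Lam\'e system at an arbitrary frequency, in a core-shell-matrix structure of three homogeneous isotropic materials. Deng, Li and Liu obtained CALR for concentric balls and special shear sources by retuning the shell for each level of resonance. We show that one fixed structure can serve all sources. The outer boundary, the critical radius and the two regular materials are arbitrary. The Lam\'e constants of the shell can be taken arbitrarily close to any real pair with negative shear modulus, and the core is obtained by deforming any smooth core near one point. As the loss tends to zero, the dissipation tends to infinity for every source whose potential does not extend to the critical ball, and it stays bounded for every source outside that ball. The scattered field stays bounded beyond an explicit radius, which is optimal when the device is a ball.

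\medskip
\noindent{\bf Keywords:} anomalous localized resonance, negative material, core-shell structure, finite frequency, critical radius
\end{abstract}

\maketitle

\section{Introduction}

As its loss disappears, a shell of negative material can respond to a nearby source with a field that diverges in a bounded region and stays bounded elsewhere. The source, rescaled to dissipate unit power, then becomes invisible from afar. This effect, cloaking due to anomalous localized resonance (CALR), was discovered by Milton and Nicorovici \cite{MN}. For the conductivity equation in a planar annulus it is governed by a critical radius \cite{A1}. In three dimensions it occurs neither for concentric homogeneous isotropic balls \cite{A2} nor for smooth strictly convex bodies \cite{AKMN}, but it does occur for inhomogeneous shells obtained by a change of variables \cite{A3,Ng}. In elasticity, CALR with fixed materials is known in the planar static case \cite{AJKKY,AKKY}. The three-dimensional and finite-frequency results \cite{DLL0,LLL,DLL,LLZ} use radial structures whose moduli vary with the strength of the resonance.

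We use the model of \cite{DLL}. Let $D\Subset\Omega\subset\R^3$ be bounded domains. The matrix $\R^3\setminus\overline\Omega$ and the core $D$ have isotropic tensors $\bC$ and $\breve\bC$, with Lam\'e constants $(\lambda,\mu)$ and $(\breve\lambda,\breve\mu)$. Both pairs satisfy the strong convexity conditions
\begin{equation}\label{eq:convex}
\mu>0,\qquad 3\lambda+2\mu>0 .
\end{equation}
The shell $\Omega\setminus\overline D$ has an isotropic tensor $\hat\bC$ with constants $(\hat\lambda,\hat\mu)$ of positive imaginary part. Let $\bC_0$ be the resulting piecewise constant tensor and $\nabla^s$ the symmetric gradient. A \emph{source} is a compactly supported distribution $f$ in $\R^3\setminus\overline\Omega$. At a frequency $\omega>0$ it generates the solution of
\begin{equation}\label{eq:lame}
\nabla\cdot\bC_0\nabla^su+\omega^2u=f\quad\text{in }\R^3
\end{equation}
that satisfies the Kupradze radiation condition. The corresponding solution with $\bC_0\equiv\bC$ is the Newtonian potential $F$ of $f$. The dissipation is
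\[
E(u)=\Im\int_{\Omega\setminus\overline D}\big(\hat\lambda|\nabla\cdot u|^2+2\hat\mu|\nabla^su|^2\big)\,dx .
\]
CALR means that $E(u)$ becomes arbitrarily large while $u$ stays bounded outside a fixed ball.

The closest earlier result is \cite[Theorem 5.1]{DLL}, for $D=B_{r_i}$ and $\Omega=B_{r_e}$. It gives the critical radius $\sqrt{r_e^3/r_i}$ and boundedness for $|x|>r_e^3/r_i^2$. There $F$ must consist of toroidal shear modes of high order. Moreover, to reach $E(u)\ge M$, both $\Re\hat\mu$ and $\Im\hat\mu$ are tuned to a mode that depends on $M$ and on the source. A planar counterpart is given in \cite{LLZ}. Our aim is to obtain CALR for general sources with the geometry and the real parts of the moduli held fixed, so that only the loss varies.

The main result is Theorem \ref{thm:main}. Take any smooth $\Omega$, any smooth core $D_0$, any frequency, and any radii with $B_{r_0}\subset\Omega\Subset B_{r_*}$. We deform $D_0$ in an arbitrarily small neighbourhood of one boundary point. We also choose real constants $(\hat\lambda_0,\hat\mu_0)$ arbitrarily close to a prescribed pair with negative shear modulus. For $(\hat\lambda,\hat\mu)=(\hat\lambda_0+\rmi\delta,\hat\mu_0+\rmi\delta)$ and $\delta\to0^+$, the following then hold:
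\begin{itemize}
\item $E(u)\to\infty$ for every source whose potential does not extend to $B_{r_*}$;
\item $E(u)$ is bounded for every source supported outside $\overline{B_{r_*}}$;
\item for every source, $u-F$ is bounded beyond the radius $r_*^2/r_0$.
\end{itemize}
Pressure and shear sources of all orders are covered, including all point forces. The divergence is a full limit. No gap condition on the source is needed, in contrast with the planar results of \cite{A1,A2}. If $\Omega=B_{r_0}$, the radius $r_*^2/r_0$ is optimal (Proposition \ref{prop:opt}). For the radii used in \cite{DLL} it equals $r_e^2/r_i$.

We add three comments. First, as in \cite{DLL}, the shell needs to violate only the first condition in \eqref{eq:convex}. Second, the core has the topology of $D_0$ and is Lipschitz near every boundary point but one. For our shell constants no smooth core resonates (Remark \ref{rem:smooth}), and we do not know whether a globally Lipschitz core can be used. The construction is inductive and gives no rate of divergence. Third, several ideas in the proof have earlier origins. Building a response from rank-one pieces is the method of network synthesis \cite{MS,GMO}. Our pieces are Eshelby's ellipsoids \cite{Esh}, used as resonant point scatterers. The absorption that survives as $\delta\to0$ comes from black-hole waves at conical tips, which were studied for scalar and Maxwell equations in \cite{BCC,BCR}.

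Section 2 collects the analytic tools. Section 3 determines the spectral effect of small perturbations of the core. Section 4 constructs a core with a prescribed sequence of absorbing channels, and Section 5 deduces CALR.

\section{Preliminaries}

Throughout, $D_0\Subset\Omega$ are bounded domains with smooth connected boundaries. A \emph{modification} of a core $D$ in an open set $U\Subset\Omega$ is a domain $D'\supset D$ that is the image of $D$ under a homeomorphism of $\R^3$ equal to the identity outside a compact subset of $U$. The shell constants are taken on a line,
\[
(\hat\lambda,\hat\mu)=(\lambda_0+z,\,z),\qquad z\in\mathbb C,
\]
where $\lambda_0\in\R$ is fixed in Lemma \ref{lem:ell}.

Until Section 5 we work in a large ball $B\supset\overline\Omega$ with traction-free boundary. Let $\Hc=H^1(B)^3$. All pairings are bilinear. Define $A_D(z):\Hc\to\Hc'$ by
\[
\la A_D(z)u,v\ra=\int_B\big(\bC_0\nabla^su:\nabla^sv-\omega^2u\cdot v\big)\,dx,\qquad R_D(z)=A_D(z)^{-1}.
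\]
Let $A^0$ be the same operator for $\bC_0\equiv\bC$. By scaling, $A^0$ is invertible for all but countably many radii of $B$. We choose such a radius and put $R^0=(A^0)^{-1}$.

\begin{lem}\label{lem:lossy}
Let $z\notin\R$, and let $D\subset\Omega$ be measurable, with $\Omega\setminus D$ having interior points. Then $A_D(z)$ is invertible. If $|D_k\triangle D|\to0$ and $z_k\to z$, then $R_{D_k}(z_k)$ is uniformly bounded for large $k$ and converges weakly to $R_D(z)$.
\end{lem}

\begin{proof}
After multiplication by a unimodular constant, all three tensors have positive definite real part. Korn's inequality gives a G\aa rding inequality that is uniform in $D$, so the index is zero.

Suppose $A_D(z)u=0$. Testing with $\bar u$ and taking imaginary parts gives $\nabla^su=0$ on $\Omega\setminus D$. The equation then gives $u=0$ in the interior of this set. Moreover, $u$ solves the system of the core in all of $\Omega$, so $u=0$ in $\Omega$ by analyticity. In the same way $u=0$ in $B$.

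If $\|u_k\|=1$ and $A_{D_k}(z_k)u_k\to0$, every weak limit of $u_k$ lies in $\ker A_D(z)$. Thus $u_k\to0$ in $L^2$, contradicting the G\aa rding inequality. This proves the bound, and weak convergence follows by passing to the limit in the equation.
\end{proof}

For $\Im z>0$ we have
\begin{equation}\label{eq:energy}
-\Im\la R_D(z)f,\bar f\ra=E(R_D(z)f)\ge0 .
\end{equation}
Let $I$ be a compact interval. The Nevanlinna representation and polarization give a measure $\sM$, with values in the nonnegative forms on $\Hc'$, such that
\begin{equation}\label{eq:nev}
R_D(z)=\int_I\frac{d\sM(s)}{z-s}+R^{\rm reg}(z),\qquad \|\sM(I)\|+\|R^{\rm reg}(z)\|\le C_I\|R_D(\rmi)\|,
\end{equation}
when $\Re z$ lies in the middle half of $I$ and $0<\Im z\le1$.

Write $\Cc\sN(z)=\int(z-s)^{-1}d\sN(s)$. For a measure $\sN$ with values in a Hilbert space and total variation $\|\sN\|$, we have the classical weak-type inequality (see \cite[Chapters II--III]{St})
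\begin{equation}\label{eq:weak}
\Big|\Big\{t\in\R:\ \sup_{|t'-t|<\delta}\|\Cc\sN(t'+\rmi\delta)\|>a\Big\}\Big|\le C_1\|\sN\|/a ,
\end{equation}
where the supremum is over $t'$ and $\delta$. We need the following refinement.

\begin{lem}\label{lem:select}
There is an absolute constant $C_0$ with the following property. Let $\sigma$ be a finite sum of positive point masses, of total mass $m$, and let $0<a<b\le2a$. Then the set of real $t$ with
\[
a<\Cc\sigma(t)<b,\qquad \sup_{\delta>0}|\Cc\sigma(t+\rmi\delta)|\le C_0a
\]
has measure at least $\frac m2(\frac1a-\frac1b)$. The same holds with $-\Cc\sigma$ in place of $\Cc\sigma$.
\end{lem}

\begin{proof}
By Boole's identity $|\{\Cc\sigma>a\}|=m/a$, the set $S=\{a<\Cc\sigma<b\}$ has measure $m(1/a-1/b)\ge m(b-a)/(2a^2)$. The harmonic measure of $S$ at a point $z$ of the upper half-plane equals that of $(a,b)$ at $\Cc\sigma(z)$ in the lower half-plane. Indeed, both are bounded harmonic functions of $z$ with the same boundary values.

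Suppose $|\Cc\sigma(t+\rmi\delta)|>C_0a$, and put $J=(t-\delta,t+\delta)$. Comparing the two harmonic measures gives
\[
|S\cap J|\le\frac{b-a}{(C_0-2)a}\,|J| .
\]
By \eqref{eq:weak}, the union of all such $J$ has measure at most $C_1m/(C_0a)$. Each compact subset of the union is covered by finitely many of them with overlap at most two. So the union meets $S$ in measure at most $4C_1|S|/(C_0(C_0-2))$, which is at most $|S|/2$ for large $C_0$. The last assertion follows by reflecting $\sigma$.
\end{proof}

We next consider real $z$. If $\hat\mu(\hat\lambda+2\hat\mu)\ne0$, the system in the shell is elliptic. At a smooth interface the Shapiro--Lopatinskii condition is the nonvanishing of a $6\times6$ determinant, formed from the decaying solutions $(a+x_3b)e^{\rmi\xi\cdot x'-|\xi||x_3|}$. This determinant is rational in $z$. By isotropy, its zeros do not depend on the point or on $\xi$. For nonreal $z$ the condition holds by the G\aa rding inequality. Hence both transmission problems are elliptic for $z$ outside a finite set $\Zc\subset\R$ that does not depend on the geometry. We include in $\Zc$ the zeros of $\hat\mu(\hat\lambda+\hat\mu)(\hat\lambda+2\hat\mu)$.

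For smooth $D$ and $z\notin\Zc$, elliptic theory \cite{ADN,Ro} shows that $A_D(z)$ is Fredholm and that local solutions obey estimates of every order up to each side of the interfaces. In particular, $R_D$ is meromorphic on $\mathbb C\setminus\Zc$. Unique continuation also holds. Solutions are analytic in each material, and a solution vanishing on one side of an interface solves the system of the other side across it.

A core is \emph{conical} if it is smooth except at finitely many vertices, near each of which it coincides with a circular cone. Let $r$ be the distance to the vertices, and let $\Hc_\beta$ have the norm $\|r^\beta\nabla u\|_{L^2}+\|r^{\beta-1}u\|_{L^2}$. By Hardy's inequality $\Hc_0=\Hc$. An \emph{exponent} is a number $\kappa$ for which the static problem on one of the cones has a nonzero solution homogeneous of degree $\kappa$. We use the following facts from Kondrat'ev's theory \cite{Ko,KMR}, valid for $z\notin\Zc$ and small $\beta>0$; see \cite{KS} for interfaces.
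\begin{enumerate}
\item[(K1)] The exponents are the eigenvalues of a Fredholm pencil holomorphic in $(\kappa,z)$. In each vertical strip this pencil is invertible for large $|\Im\kappa|$, locally uniformly in $z$.
\item[(K2)] If no exponent has real part $-\frac12+\beta$, then $A_D(z):\Hc_{-\beta}\to\Hc_\beta'$ is Fredholm.
\item[(K3)] Suppose also that no exponent has real part $-\frac12$. Then every $u\in\Hc$ with $A_D(z)u\in\Hc_\beta'$ is uniquely the sum of an element of $\Hc_{-\beta}$ and of cut-off power-logarithmic solutions with exponents in $-\frac12<\Re\kappa<-\frac12+\beta$.
\end{enumerate}
We also note that
\begin{equation}\label{eq:weyl}
\text{if an exponent has real part $-\tfrac12$, then $A_D(z):\Hc\to\Hc'$ is not bounded below.}
\end{equation}
Indeed, cut the homogeneous solution off dyadically outside $4^{-n}<r<2^{-n}$. The result $u_n$ satisfies $\|u_n\|^2\ge cn$ and $\|A_D(z)u_n\|\le C$.

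For real $t\notin\Zc$, call the pair $(D,t)$ \emph{regular} if, for some small $\beta>0$, the operator $R_D(z):\Hc_\beta'\to\Hc_\beta$ continues holomorphically from $\Im z>0$ to a neighbourhood of $t$. We write $R_D(t)$ for the value of this continuation. For smooth $D$, regularity means that $A_D(t)$ is invertible, and $R_D(t)$ is then real. The space $\Hc_\beta'$ contains the elements of $\Hc'$ supported away from the vertices. It also contains the functionals $v\mapsto\int q:\nabla^sv$ with $q\in L^\infty$.

\begin{lem}\label{lem:lap}
If $D$ is conical, then $(D,t)$ is regular for all but countably many real $t$.
\end{lem}

\begin{proof}
Fix a real $t_0\notin\Zc$. Choose $\beta$ so that, at $z=t_0$, all exponents with $|\Re\kappa+\frac12|\le\beta$ have real part $-\frac12$. By (K1) and \cite{GS}, for $z$ near $t_0$ the exponents in this strip stay in its interior. With multiplicities, they are the roots of a monic polynomial with coefficients holomorphic in $z$. Hence, near any real $t\neq t_0$ close to $t_0$, the distinct exponents are holomorphic in $z$ and have constant multiplicities.

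By Lemma \ref{lem:lossy} and \eqref{eq:weyl}, each of them stays on one side of $\Re\kappa=-\frac12$ for $\Im z>0$. Keep those on the right. Their power-logarithmic solutions are given by contour integrals of the inverse pencil and form a space of constant dimension. This space therefore has a basis holomorphic near $t$. Let $s_1(z),\dots,s_N(z)$ be this basis, cut off near the vertices. By (K2),
\[
\Hc_{-\beta}\oplus\mathbb C^N\ni(v,c)\longmapsto A_D(z)\Big(v+\sum c_ks_k(z)\Big)\in\Hc_\beta'
\]
is a holomorphic Fredholm family near $t$. By Lemma \ref{lem:lossy} and (K3), it is bijective for $\Im z>0$. Its inverse is thus meromorphic near $t$, and it continues $R_D$.
\end{proof}

Finally, we fix the norms in which responses are compared. For closed $K\subset\overline B$, let $X_K$ be the space of elements of $\Hc'$ supported in $K$. We write $\|\cdot\|_K$ for the norm of a linear or bilinear form on $X_K$. Fields are regarded as linear forms, and resolvents as bilinear forms. For a field and a smoothly bounded $K$, this norm is equivalent to that of $H^1(K)$.

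An \emph{observation set} is the union of $K_0=\overline B\setminus\Omega$ and finitely many disjoint closed balls in $\Omega$. A \emph{profile} on an observation set $K$ is a real bounded linear form on $X_K$ that vanishes on $A_D(t)w$ for every $w\in\Hc$ that is zero outside $K$. This notion depends only on $t$ and $D\cap K$. Profiles on $K_0$ depend on neither, and they extend by zero to profiles on any observation set.

\section{Spectral results for small perturbations of the core}

In this section we show that a small modification of the core can add a rank-one term to the resolvent, uniformly in the loss.

Put $W=\breve\bC-\hat\bC$. Let $\Ec$ be a centred ellipsoid of volume one, with semi-axes proportional to $1/b_1,1/b_2,1/b_3$. Let ${\rm av}$ denote the average over $\theta\in\mathbb S^2$ of a function of $n=b\theta/|b\theta|$, where $b={\rm diag}(b_i)$. Define a symmetric operator $\sP$ on symmetric matrices by
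\begin{equation}\label{eq:hill}
\sP q:q={\rm av}\Big(\frac{qn\cdot qn-(n\cdot qn)^2}{\hat\mu}+\frac{(n\cdot qn)^2}{\hat\lambda+2\hat\mu}\Big).
\end{equation}
Eshelby's theorem \cite{Esh} says that, for constant $q$, the decaying solution of $\nabla\cdot\hat\bC\nabla^sU=\nabla\cdot(1_\Ec q)$ has the constant strain $\sP q$ in $\Ec$. For nonreal $z$, the problem
\begin{equation}\label{eq:model}
\nabla\cdot(\hat\bC+1_\Ec W)\nabla^sU=\nabla\cdot(1_\Ec q),\qquad U\in\dot H^1(\R^3)^3,
\end{equation}
is uniquely solvable by coercivity. Its solution therefore has the strain $\Sigma(z)q$ in $\Ec$, where $\Sigma$ is the rational function $(I+\sP W)^{-1}\sP$. Let $p=(e_1\otimes e_3+e_3\otimes e_1)/\sqrt2$.

\begin{lem}\label{lem:ell}
Let $\lambda_*\in\R$, $\mu_*<0$ and $\eta>0$. There are $\lambda_0\in\R$ and an open interval $I_0\Subset(-\infty,0)\setminus(\Zc\cup\{-\breve\mu\})$ such that the following holds for every $t\in I_0$. The pair $(\lambda_0+t,t)$ is within $\eta$ of $(\lambda_*,\mu_*)$, and for some ellipsoid $\Ec$ and some $c>0$ the function
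\[
\Sigma(z)-\frac{c\,p\otimes p}{z-t}
\]
is holomorphic near $t$.
\end{lem}

\begin{proof}
By reflection symmetry, $\sP$ and $W$ preserve the diagonal matrices and each of the three off-diagonal directions. Write $\sP p=P_{13}\,p$ and $d=1+2(\breve\mu-z)P_{13}$. Let $d^\perp$ be the determinant of $I+\sP W$ on $p^\perp$. It suffices to arrange that, at $z=t$,
\begin{equation}\label{eq:three}
d=0,\qquad P_{13}\,\partial_zd>0,\qquad d^\perp\ne0 .
\end{equation}

These quantities are continuous in $b$ up to $b_3=0$, and we consider that case first. Then $n_3=0$, and $\vartheta={\rm av}(n_1^2)$ increases strictly from $0$ to $1$ with $b_1/b_2$. We have $P_{13}=\vartheta/(2z)$. Fix $z<0$ close to $\mu_*$ and different from $-\breve\mu$ and $-\breve\lambda-\breve\mu$. Then $d$ changes sign at $\vartheta=z/(z-\breve\mu)\in(0,1)\setminus\{\frac12\}$. At this value,
\[
\frac{P_{13}}{\partial_zd}=-\frac z{2\breve\mu}>0,\qquad d^\perp=\Big(2-\frac1\vartheta\Big)\det(I+\sP_\parallel W_\parallel),
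\]
where $\parallel$ denotes compression to the $2\times2$ matrices in the $(e_1,e_2)$-plane.

The last determinant is rational in $\hat\lambda$, and it has a pole of order three at $\hat\lambda=-2z$. Indeed, ${\rm av}((n\cdot qn)^2)$ is positive definite on these matrices, and at $\hat\lambda=-2z$ the eigenvalues $2(\breve\mu-z)$ and $2(\breve\lambda+\breve\mu+z)$ of $W_\parallel$ are nonzero. So $d^\perp\ne0$ for some $\hat\lambda\ne-2z$ close to $\lambda_*$. This fixes $\lambda_0$.

By continuity and the intermediate value theorem in $b_1/b_2$, we can achieve \eqref{eq:three} with a small $b_3>0$ for every $t$ near $z$. Take for $I_0$ a small subinterval whose closure avoids $\Zc$.
\end{proof}

From now on all real parameters $t$ lie in $I_0$. Rotating $\Ec$ replaces $p$ by any rotated copy. These copies span the traceless symmetric matrices.

Let $(D,t)$ be a smooth regular pair, $K$ an observation set, and $\Gamma\subset\Omega\setminus K$ a compact set. Let $I$ be a compact interval centred at $t$ on which $A_D$ is invertible. Consider sets $Z\subset\Omega\setminus D$ of small volume in a small fixed neighbourhood of $\Gamma$. For a symmetric matrix field $y$, let $\iota y\in\Hc'$ be the functional $v\mapsto\int_Zy:\nabla^sv$. Let $Y$ be the space of symmetric matrix fields in $H^2(\R^3)$. Let $\sM$ be the measure in \eqref{eq:nev} for $D\cup Z$, and put
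\[
\sN(y,y')=\sM(\iota y,\iota y'),\qquad y,y'\in Y .
\]

\begin{lem}\label{lem:reduce}
The total variation of $\sN$ on $I$ in the Hilbert--Schmidt norm is at most $C|Z|$. For $\Re z$ in the middle half of $I$ and $0<\Im z\le1$, there are uniformly bounded operators $L_z:X_K\to Y$, independent of $Z$, such that $L_zf=W\nabla^sR_D(z)f$ in the shell near $\Gamma$ and
\begin{equation}\label{eq:reduce}
\la(R_{D\cup Z}(z)-R_D(z))f,h\ra=\Cc\sN(z)(L_zf,L_zh)+O(|Z|\,\|f\|\,\|h\|).
\end{equation}
\end{lem}

\begin{proof}
The operators $L_z$ are given by elliptic regularity near $\Gamma$, followed by a cutoff and an extension. Two applications of the resolvent identity show that the left side of \eqref{eq:reduce} equals
\[
-\int_ZL_zf:\nabla^sR_Dh+\la R_{D\cup Z}\,\iota L_zf,\iota L_zh\ra .
\]
By Lemma \ref{lem:lossy}, the bounds in \eqref{eq:nev} are uniform for small $|Z|$. Since $\|\iota y\|^2\le C|Z|\,\|y\|_Y^2$, we obtain \eqref{eq:reduce}.

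For a real orthonormal basis $(y_l)$ of $Y$ we have $\sum_l|y_l(x)|^2\le C$, because point evaluations are bounded on $Y$. So ${\rm tr}\,\sN(I)\le C|Z|$. As $\sN$ is nonnegative, this bounds its total variation.
\end{proof}

Let $\Pc$ be the space of differential operators $gu=\sum_\gamma p_\gamma:\partial^\gamma\nabla^su$, where the sum is finite and the $p_\gamma$ are real, symmetric and traceless. For $x$ in the shell and outside $K$, the formula
\[
\phi_{g,x}(f)=(gR_D(t)f)(x),\qquad f\in X_K,
\]
defines a profile. It is the field of a multipole placed at $x$.

\begin{defn}\label{def:real}
An operator $g\in\Pc$ is \emph{realizable} if the following holds. Let $(D,t)$ be a smooth regular pair and $K$ an observation set. Let $O\Subset\Omega$ be an open ball such that $O\setminus K$ is connected and meets $D$. Let $x\in O\setminus(K\cup\overline D)$, $a\in\R$ and $\eta>0$. Then there are a smooth regular pair $(D',t')$, with $D'$ a modification of $D$ in $O\setminus K$ and $|t'-t|<\eta$, and a continuous function $\alpha:[0,1]\to\mathbb C$, such that
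\begin{gather}
|\alpha(0)-a|\le\eta,\qquad|\alpha|\le C_0|a|,\qquad|\alpha(\delta)|\le\eta\ \text{ for }\delta\ge\eta,\label{eq:alpha}\\
\|R_{D'}(t'+\rmi\delta)-R_D(t+\rmi\delta)-\alpha(\delta)\,\phi_{g,x}\otimes\phi_{g,x}\|_K\le\eta,\qquad0\le\delta\le1 .\label{eq:rankone}
\end{gather}
\end{defn}

Real multiples of a realizable operator are realizable, since the factor can be absorbed in $a$.

\begin{prop}\label{prop:dipole}
The operator $p:\nabla^s$ and its rotated copies are realizable.
\end{prop}

\begin{proof}
We may assume $a\ne0$. Take $\Ec$ from Lemma \ref{lem:ell}, and take $I$ so small that $t$ is the only pole of $\Sigma$ in $I$. Join $x$ to $\partial D$ by a smooth simple arc $\Gamma$ in $O\setminus K$, which is straight near $x$ and meets $\overline D$ only at its end, transversally. Attach $x+\eps\Ec$ to $D$ by a thin smooth tube along $\Gamma$. This gives a smooth modification $D_\eps=D\cup Z$ with $Z\supset x+\eps\Ec$ and $|Z|\le\eps^3+\eps^4$.

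\emph{Step 1: constant fields.} Fix a nonreal $z$ and a constant matrix $q$. The field $u_\eps=R_{D_\eps}(z)\iota q$ has norm $O(\eps^{3/2})$ in $\Hc$. Hence $U_\eps(\xi)=\eps^{-1}u_\eps(x+\eps\xi)$ is bounded in $L^6$, and its gradient is bounded in $L^2$. The rescaled sets $Z$ converge in measure to $\Ec$, so every weak limit of $U_\eps$ solves \eqref{eq:model}. Therefore
\[
\eps^{-3}\la R_{D_\eps}(z)\iota q,\iota q\ra\to q:\Sigma(z)q .
\]
Pointwise convergence of Nevanlinna functions implies vague convergence of their measures. With $\sigma=\sM(\iota p,\iota p)$, we obtain on $I$
\begin{equation}\label{eq:vague}
\eps^{-3}\sigma\rightharpoonup c\,\delta_t,\qquad \sM(I)(\iota q,\iota q)=o(\eps^3)\quad\text{for real }q\perp p,
\end{equation}
where $\delta_t$ is the unit mass at $t$. Since $R_{D_\eps}$ is meromorphic and real on $I$, the measure $\sigma$ is a finite sum of point masses.

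\emph{Step 2: the measure $\sN$ is almost of rank one.} Put $\pi(y)=p:y(x)$ and
\[
y^\perp=y-\pi(y)p=(y-y(x))+(y(x)-\pi(y)p).
\]
The last term is a constant matrix orthogonal to $p$. Also $\sum_l|y_l(x')-y_l(x)|^2$ is bounded and tends to $0$ as $x'\to x$. So \eqref{eq:nev} and \eqref{eq:vague} give $\sum_l\sM(I)(\iota y_l^\perp,\iota y_l^\perp)=o(\eps^3)$. By the Cauchy--Schwarz inequality,
\[
\sN=\sigma\,\pi\otimes\pi+\sN',\qquad\|\sN'\|=o(\eps^3),
\]
in total variation for the Hilbert--Schmidt norm. By \eqref{eq:vague}, this remains true after restricting $\sigma$ to a suitable interval that shrinks to $t$. We make this restriction.

\emph{Step 3: the choice of $t'$.} Put $\alpha(\delta)=4(\breve\mu-t)^2\Cc\sigma(t'+\rmi\delta)$. By Lemma \ref{lem:select}, the first two conditions in \eqref{eq:alpha}, together with $|\alpha(0)|\ge|a|$, hold for a set of $t'$ of measure at least $c'\eps^3$. Here $c'>0$ does not depend on $\eps$. These $t'$ lie within $O(\eps^3)$ of the support of $\sigma$, so they tend to $t$. By \eqref{eq:weak}, we can choose one of them such that $(D_\eps,t')$ is regular and
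\[
\sup_{\delta>0}\|\Cc\sN'(t'+\rmi\delta)\|=o(1).
\]

Since $p$ is traceless, $\pi(L_zf)=2(\breve\mu-z)\,p:\nabla^sR_D(z)f(x)$. We also have
\[
|\alpha(\delta)|\le\min(C_0|a|,\,C\eps^3/\delta).
\]
This gives the third condition in \eqref{eq:alpha}. It also allows us to replace $z$ by $t$ in $\pi(L_zf)$ in the leading term of \eqref{eq:reduce}, with an error $o(1)$ uniformly in $\delta$. Finally, $R_D(t'+\rmi\delta)\to R_D(t+\rmi\delta)$ uniformly in $\delta$. Thus \eqref{eq:rankone} holds for small $\eps$.
\end{proof}

\begin{thm}\label{thm:real}
Every $g\in\Pc$ is realizable.
\end{thm}

\begin{proof}
Write the principal part of $g$ as $u\mapsto\hat g(\partial)\cdot u$. Call $g$ \emph{nondegenerate} if the irreducible polynomial $|\xi|^2$ does not divide $\xi\cdot\hat g(\xi)$. The operators in Proposition \ref{prop:dipole} are nondegenerate, and so are all their partial derivatives.

Let $g$ and $g'$ be realizable and nondegenerate. Let $G(x,y)$ be the value at $x$ of $g$ applied to the field $\phi_{g',y}$. Near $x$, the Green matrix differs from the fundamental solution of the shell by a smooth kernel. Hence
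\[
G(x,x+re)=r^{-N}\big(H(e)+O(r)\big),\qquad r\to0^+,
\]
where $N\ge3$ and $H$ is homogeneous and analytic on $\R^3\setminus\{0\}$. Up to a nonzero constant, $H$ is the restriction to $\R^3\setminus\{0\}$ of the inverse Fourier transform of
\[
\frac{\hat g\cdot\hat g'}{\hat\mu|\xi|^2}+\Big(\frac1{\hat\lambda+2\hat\mu}-\frac1{\hat\mu}\Big)\frac{(\xi\cdot\hat g)(\xi\cdot\hat g')}{|\xi|^4}.
\]
This function is not a polynomial, by nondegeneracy and because $\hat\lambda+\hat\mu\ne0$. So $H(e)\ne0$ for a dense set of $e$.

Fix such an $e$ and a real number $v$, and put $y=x+re$. First realize $g'$ at $y$ with strength $v/G(x,y)$ and accuracy $\eta_1$, after adding to $K$ a small ball about $x$ that avoids $y$. On $K$, this changes the resolvent by $O(r^N)+\eta_1$, uniformly in $\delta$. By \eqref{eq:rankone} at $\delta=0$ and interior estimates in the added ball, the profile of $g$ at $x$ for the new pair tends to
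\[
\phi_{g,x}+v\,\phi_{g',y}
\]
as $\eta_1\to0$ with $r$ fixed. Now realize $g$ at $x$ for the new pair, with any strength. In each of the two uses below we choose $r$ first, and then $\eta_1$ and the accuracy of the second step.

With strength $a$ and small $r$, this shows that $g+vg'$ is realizable. With $g'=g$, $v=-1$ and strength $a/r^2$, the difference quotient gives \eqref{eq:alpha}--\eqref{eq:rankone} for $(e\cdot\nabla)g$. Because $|\alpha|\le C_0|a|$, a small change in the coefficients of an operator causes only a small error in \eqref{eq:rankone}. Thus the restriction on $e$ can be dropped.

It follows that all derivatives of the operators in Proposition \ref{prop:dipole} are realizable. Any $g\in\Pc$ is a combination $\sum v_ig_i$ of such derivatives, listed by nonincreasing order. For fixed $v_2,v_3,\dots$, each partial sum is nondegenerate for all but at most one value of $v_1$. So, after an arbitrarily small change of $v_1$, the terms can be added one at a time. This completes the proof.
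\end{proof}

\section{Prescribed polariton resonances at finite frequency}

We now use Theorem \ref{thm:real} to couple prescribed exterior fields to absorbing conical tips. Up to Theorem \ref{thm:prescribe}, $(D,t)$ is a smooth regular pair and $K$ is an observation set.

\begin{lem}\label{lem:dense}
For $x\in\Omega\setminus(K\cup\overline D)$, the forms $\phi_{g,x}$, $g\in\Pc$, are dense in the space of profiles on $K$.
\end{lem}

\begin{proof}
Let a real $f\in X_K$ annihilate all of them, and put $w=R_D(t)f$. By analyticity, the traceless part of $\nabla^sw$ vanishes near $x$. There $w$ is a conformal Killing field, hence a polynomial. A polynomial solution of the Lam\'e system with $\omega>0$ is zero, as one sees from its terms of highest degree. By unique continuation, $w=0$ in the connected set $\Omega\setminus K$. Every profile therefore vanishes on $f=A_D(t)w$. Since $X_K$ is a Hilbert space, the claim follows.
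\end{proof}

\begin{prop}\label{prop:path}
Let $\Theta(\tau)=\sum_{i=1}^n\theta_i(\tau)\phi_i\otimes\phi_i$ for $0\le\tau\le1$, where the $\phi_i$ are profiles on $K$ and the $\theta_i$ are real continuous functions with $\theta_i(0)=0$. Let $O\Subset\Omega\setminus K$ be a ball centred on $\partial D$, and let $\eta>0$. There are a smooth regular pair $(D',t')$, with $D'$ a modification of $D$ in $O$ and $|t'-t|<\eta$, and a function $\tau:(0,1]\to[0,1]$, such that
\begin{equation}\label{eq:path}
\|R_{D'}(t'+\rmi\delta)-R_D(t+\rmi\delta)-\Theta(\tau(\delta))\|_K\le\eta,\qquad0<\delta\le1 .
\end{equation}
Moreover, $\tau(\delta)=0$ for $\delta\ge\eta$, and $\tau(\delta)=1$ for all sufficiently small $\delta$.
\end{prop}

\begin{proof}
Divide $[0,1]$ into intervals on which each $\theta_i$ oscillates by at most $\eta'$. List the rank-one terms of the successive increments of $\Theta$ as $a_l\,\phi_{i_l}\otimes\phi_{i_l}$, $1\le l\le N$. Then $|a_l|\le\eta'$. Every partial sum is within $C\eta'$ of some $\Theta(\tau)$, and the full sum is $\Theta(1)$.

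We realize these terms one after another, using Theorem \ref{thm:real} and Lemma \ref{lem:dense}. The change of $t$ along the way is harmless. Indeed, $\phi_{g,x}$ depends continuously on $t$, so each $\phi_i$ is within $\eta'/N$ of a profile for every parameter close enough to $t$. The modifications do not change $D\cap K$.

Use accuracies $\eta'/N>\eta_1>\dots>\eta_N$, and choose one more number $\eta_{N+1}<\eta_N$. Take each $\eta_l$ so small that $|\alpha_k-a_k|\le2\eta'/N$ on $[0,\eta_l]$ for all $k<l$. For $\eta_{l+1}<\delta\le\eta_l$, the later functions $\alpha_k(\delta)$ are at most $\eta'/N$ in modulus, and $|\alpha_l(\delta)|\le C_0\eta'$. The total change of the resolvent is then within $C\eta'$ of a partial sum. It is within $C\eta'$ of $0$ for $\delta>\eta_1$, and of $\Theta(1)$ for $\delta\le\eta_{N+1}$. Since $C$ depends only on $n$ and the $\phi_i$, it suffices to take $\eta'$ small.
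\end{proof}

\begin{lem}\label{lem:cone}
Let $V\subset\Omega\setminus K$ be a closed ball centred on $\partial D$, and let $\eta>0$. There are a conical modification $\tilde D=D\cup Z$ of $D$ in the interior of $V$ and a number $t_1$ with $|t_1-t|<\eta$, such that $(D,t_1)$ and $(\tilde D,t_1)$ are regular,
\begin{equation}\label{eq:smallcone}
\|R_{\tilde D}(t_1+\rmi\delta)-R_D(t_1+\rmi\delta)\|_K\le\eta,\qquad0\le\delta\le1,
\end{equation}
and $\Im\la R_{\tilde D}(t_1)h_0,h_0\ra=-1$ for some real $h_0\in X_K$.
\end{lem}

\begin{proof}
We first choose the aperture. In spherical coordinates, let the core be $\{\theta<\theta_0\}$. Consider the torsional field $r^{-1/2+\rmi k}w(\theta)\sin\theta\,e_\varphi$ with $k\ge0$. It solves the static transmission problem exactly when
\[
(\tilde\mu\sin^3\!\theta\,w')'=(k^2+\tfrac94)\,\tilde\mu\sin^3\!\theta\,w,
\]
where $\tilde\mu$ is the piecewise constant shear modulus. For constant $\tilde\mu$, the solution regular at $0$ with $w(0)=1$ is positive and increasing. It is therefore singular at $\pi$. Its logarithmic derivative $l_k$ tends to $0$ at $0$ and to $\infty$ at $\pi$. The Riccati equation $l_k'+l_k^2+3\cot\theta\,l_k=k^2+\frac94$ gives $l_k(\theta)/k\to1$ as $k\to\infty$.

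In the shell we use a multiple of $w(\pi-\theta)$. The transmission condition becomes
\[
\hat\mu=-\breve\mu\,\frac{l_k(\theta_0)}{l_k(\pi-\theta_0)} .
\]
For $k=0$ the right side takes every negative value as $\theta_0$ varies. For fixed $\theta_0$ it tends to $-\breve\mu\notin\overline{I_0}$ as $k\to\infty$. We can thus fix $\theta_0$ so that every $z\in I_0$ has an exponent with real part $-\frac12$.

Attach to $D$ a small protrusion $Z$ ending in a conical tip, or a conical dimple, of this aperture. Apply Lemma \ref{lem:reduce} with $|I|<\eta$, together with \eqref{eq:weak}. For small $|Z|$, they give \eqref{eq:smallcone} for all $\delta>0$ on a set of $t_1$ of positive measure.

On each interval of regular points in $I_0$, the operator $\Im R_{\tilde D}(t_1)$ is real analytic in $t_1$. It cannot vanish on such an interval. Otherwise, by Stieltjes inversion and the density of $\Hc_\beta'$ in $\Hc'$, the measure $\sM$ would vanish there. Then $R_{\tilde D}(z):\Hc'\to\Hc$ would stay bounded as $z$ approaches an interior point, contradicting \eqref{eq:weyl}. With Lemma \ref{lem:lap}, we can therefore choose $t_1$ such that, in addition, $(\tilde D,t_1)$ is regular and $\Im R_{\tilde D}(t_1)\ne0$.

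Suppose that the semidefinite form $\Im R_{\tilde D}(t_1)$ vanished on $X_K$. By the Cauchy--Schwarz inequality, $\Im R_{\tilde D}(t_1)f$ would vanish on $K$ for every real $f\in\Hc_\beta'$. This field solves the homogeneous system away from the vertex, so it would vanish identically. That is a contradiction. Hence $h_0$ exists, after rescaling.
\end{proof}

The next lemma describes the effect of conical tips after the core has been changed elsewhere. Let $V$ be a union of balls, disjoint from $K$, such that $K\cup V$ is an observation set. Let $\tilde D=D\cup Z$ be a conical modification of $D$ in the interior of $V$, with $(\tilde D,t)$ regular. Put $Q=A_{\tilde D}(z)-A_D(z)$ and
\[
\sT_z(w,w')=-\la Qw,w'\ra+\la R_{\tilde D}(z)Qw,Qw'\ra .
\]
For $\Re z$ near $t$ and $0\le\Im z\le1$, this form is bounded in terms of the $L^\infty(Z)$ norms of the strains, and it is continuous in $z$. The resolvent identity gives
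\begin{equation}\label{eq:T}
\la(R_{\tilde D}-R_D)f,h\ra=\sT_z(R_Df,R_Dh),\qquad f,h\in X_K .
\end{equation}

\begin{lem}\label{lem:transfer}
There is $c>0$ with the following property. Let $|\Re z-t|\le c$ and $0<\Im z\le1$. Let $D'$ be any modification of $D$ away from $K\cup V$, and suppose that $\Delta=R_{D'}(z)-R_D(z)$ satisfies $\|\Delta\|_V\le c$. Then, for $f,h\in X_K$,
\[
\la R_{D'\cup Z}f,h\ra=\la R_{D'}f,h\ra+\sT_z(R_{D'}f,R_{D'}h)+O\big(\|\Delta\|_V\|R_{D'}f\|_V\|R_{D'}h\|_V\big),
\]
with a constant independent of $z$ and $D'$.
\end{lem}

\begin{proof}
Put $u=R_{D'\cup Z}f$, $q=-Qu$ and $w=R_{D'}f+\Delta q$. Then $u=R_{D'}(f+q)=w+R_Dq$, so $(I+QR_D)q=-Qw$. Since $(I+QR_D)^{-1}=I-QR_{\tilde D}$, we get $q=\sT_z(w,\cdot)$. In particular,
\[
\la u,h\ra=\la R_{D'}f,h\ra+\sT_z(w,R_{D'}h).
\]
The fields $w$, $R_{D'}f$, $R_{D'}h$ and $\Delta h'$, for $h'\in X_V$, solve the homogeneous system for $D$ in the interior of $V$. On such fields, elliptic regularity gives $|\sT_z(w,w')|\le C\|w\|_V\|w'\|_V$. From $\la\Delta q,h'\ra=\sT_z(w,\Delta h')$ we obtain
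\[
\|w-R_{D'}f\|_V\le C\|\Delta\|_V\|w\|_V .
\]
The claim follows if $Cc\le\frac12$.
\end{proof}

\begin{prop}\label{prop:channel}
Let $\phi$ be a profile on $K_0$, extended by zero to $K$. Let $\overline O$ and $V$ be disjoint closed balls in $\Omega\setminus K$ centred on $\partial D$, and let $\eta>0$. There are a smooth modification $D'$ of $D$ in $O$, a conical modification $D\cup Z$ in the interior of $V$, and a function $\tau$ as in Proposition \ref{prop:path}, such that
\[
\|R_{D'\cup Z}(t'+\rmi\delta)-R_D(t+\rmi\delta)+\rmi\,\tau(\delta)^2\phi\otimes\phi\|_K\le\eta,\qquad0<\delta\le1,
\]
for all $t'$ in a nonempty open subinterval of $(t-\eta,t+\eta)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:cone} with accuracy $\eta_1$. Let $\psi$ be the field $R_D(t_1)h_0$ on $V$, extended by zero on $K$. Put
\[
m=\sT_{t_1}(\psi,\psi),\qquad\zeta(h)=\sT_{t_1}(\psi,R_D(t_1)h)\quad(h\in X_K),
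\]
and extend $\phi$ and $\zeta$ by zero on $X_V$. By \eqref{eq:T}, $\Im m=-1$. Directly from the definition, $\phi$, $\psi$ and $\Re\zeta$ are profiles on $K\cup V$ for the parameter $t_1$. The form $-\Im\sT_{t_1}$ is nonnegative on real fields, by \eqref{eq:energy}. So the Cauchy--Schwarz inequality, \eqref{eq:T} and \eqref{eq:smallcone} give
\begin{equation}\label{eq:imz}
\|\Im\zeta\|_K\le C\sqrt{\eta_1},
\end{equation}
with an absolute constant $C$.

By polarization, Proposition \ref{prop:path} applies to the pair $(D,t_1)$, the set $K\cup V$ and the path
\[
\Theta(\tau)=\tau\big(\phi\otimes(\psi-\Re\zeta)+(\psi-\Re\zeta)\otimes\phi\big)-\tau^2(\Re m)\,\phi\otimes\phi .
\]
Use it with accuracy $\eta_2$. Then \eqref{eq:path} holds, with $2\eta_2$ on the right, for all $t'$ in an open interval. In what follows $o(1)$ refers to $\eta_2\to0$, uniformly in $\delta$ and in $f,h$ in the unit ball of $X_K$.

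The form $\Theta$ vanishes on $X_V\times X_V$, so $\|\Delta\|_V=o(1)$ in Lemma \ref{lem:transfer}. On $V$ we have
\[
R_{D'}(t'+\rmi\delta)f=R_D(t_1+\rmi\delta)f+\tau\phi(f)\psi+o(1).
\]
Each term is bounded in the piecewise $C^k$ norms near $Z$. By interpolation, the strain of the error is also $o(1)$ in $L^\infty(Z)$. Insert this expansion in Lemma \ref{lem:transfer}. In the terms containing $\tau$ we may replace $z$ by $t_1$, because $\tau=0$ for $\delta\ge\eta_2$. Using \eqref{eq:T}, we find on $X_K$
\begin{align*}
R_{D'\cup Z}(t'+\rmi\delta)&=R_{\tilde D}(t_1+\rmi\delta)+\Theta(\tau)+\tau(\phi\otimes\zeta+\zeta\otimes\phi)+\tau^2m\,\phi\otimes\phi+o(1)\\
&=R_{\tilde D}(t_1+\rmi\delta)+\rmi\tau(\phi\otimes\Im\zeta+\Im\zeta\otimes\phi)-\rmi\tau^2\phi\otimes\phi+o(1).
\end{align*}
By \eqref{eq:smallcone} and \eqref{eq:imz}, it suffices to take first $\eta_1$ and then $\eta_2$ small.
\end{proof}

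We can now prescribe infinitely many absorbing channels in a single core.

\begin{thm}\label{thm:prescribe}
Let $(D_0,t_0)$ be regular, let $x_*\in\partial D_0$ and $\eta>0$, and let $\phi_1,\phi_2,\dots$ be any profiles on $K_0$. There are a number $t$ with $|t-t_0|<\eta$, a modification $D$ of $D_0$ within distance $\eta$ of $x_*$, and functions $\tau_j:(0,1]\to[0,1]$, such that
\begin{equation}\label{eq:prescribe}
\Big\|R_D(t+\rmi\delta)-R_{D_0}(t_0+\rmi\delta)+\rmi\sum_j\tau_j(\delta)^2\phi_j\otimes\phi_j\Big\|_{K_0}\le\eta,\qquad0<\delta\le1 .
\end{equation}
Each $\tau_j$ vanishes for $\delta\ge2^{-j}$ and equals $1$ for all sufficiently small $\delta$. The boundary $\partial D$ is smooth except at $x_*$ and at a sequence of conical vertices converging to $x_*$.
\end{thm}

\begin{proof}
Choose pairwise disjoint closed balls $\overline{O_j},V_j\subset\Omega$, centred on $\partial D_0$. Take them within distance $\eta/2$ of $x_*$, not containing $x_*$, and shrinking to it. We construct smooth modifications $D_j$ of $D_{j-1}$ in $O_j$, conical protrusions $Z_j\subset V_j$, and numbers $t_j$. With $\tilde D_j=D_j\cup Z_1\cup\dots\cup Z_j$, we require that $(D_j,t_j)$ and $(\tilde D_j,t_j)$ be regular, that $|t_j-t_{j-1}|<2^{-j}\eta$, and that
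\begin{equation}\label{eq:stage}
\|R_{\tilde D_j}(t_j+\rmi\delta)-R_{\tilde D_{j-1}}(t_{j-1}+\rmi\delta)+\rmi\tau_j(\delta)^2\phi_j\otimes\phi_j\|_{K_0}\le2^{-j}\eta .
\end{equation}
We may assume that $\eta$ is so small that all $t_j$ and their limit lie in $I_0$.

At step $j$, put $V'=V_1\cup\dots\cup V_{j-1}$. Apply Proposition \ref{prop:channel} to $(D_{j-1},t_{j-1})$, the set $K_0\cup V'$, the profile $\phi_j$ and the balls $O_j,V_j$. Then restore the earlier tips by Lemma \ref{lem:transfer}, with $K=K_0$, $V=V'$ and $D'=D_j\cup Z_j$. The profile $\phi_j$ vanishes on $X_{V'}$. So both $\|\Delta\|_{V'}$ and $\|\Delta f\|_{V'}$, for $f$ in the unit ball of $X_{K_0}$, tend to zero with the accuracy, uniformly in $\delta$. Comparison with \eqref{eq:T} gives \eqref{eq:stage} for an open interval of $t_j$. Lemma \ref{lem:lap} lets us choose $t_j$ in it so that both pairs are regular.

Let $t=\lim t_j$ and $D=\bigcup\tilde D_j$. The homeomorphisms used are supported in disjoint balls that shrink to a point, so together they define a homeomorphism. For fixed $\delta>0$, sum \eqref{eq:stage} over $j$ and pass to the limit by Lemma \ref{lem:lossy}. This gives \eqref{eq:prescribe}.
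\end{proof}

\section{CALR for a fixed structure at finite frequency}

Let $B_{r_0}\subset\Omega\Subset B_{r_*}$. For a source $f$, let $\varrho(f)$ be the supremum of the radii $r$ for which $F|_{B_{r_0}}$ extends to a solution of
\begin{equation}\label{eq:free}
\nabla\cdot\bC\nabla^sF+\omega^2F=0
\end{equation}
in $B_r$. We first introduce functionals that measure $\varrho(f)$.

A solution of \eqref{eq:free} splits as $F=F_p+F_s$, where $F_p=-k_p^{-2}\nabla\nabla\cdot F$. Each Cartesian component of $F_p$ or $F_s$ solves the Helmholtz equation with wave number $k=k_p=\omega/\sqrt{\lambda+2\mu}$ or $k=k_s=\omega/\sqrt\mu$. It therefore has an expansion $\sum c_{nm}j_n(k|x|)Y_n^m$ in real spherical harmonics. Enumerate the real functionals
\[
F\longmapsto\frac{(kr_*)^n}{(2n+1)!!}\,c_{nm}
\]
as $\ell_1,\ell_2,\dots$, and let $n_j$ be the degree of $\ell_j$. There are $6(2n+1)$ functionals of degree $n$.

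Recall that $j_n(s)=\frac{s^n}{(2n+1)!!}(1+O(1/n))$, locally uniformly in $s$. Together with interior estimates, this gives
\begin{equation}\label{eq:decay}
|\ell_j(F)|\le C_{r,r'}\,(r_*/r')^{n_j}\|F\|_{L^2(B_r)},\qquad 0<r'<r,
\end{equation}
for solutions in $B_r$. Conversely, if the numbers $\ell_j(F)$ are bounded, then the expansions converge in $B_{r_*}$, and $F$ extends to a solution there. Hence
\begin{equation}\label{eq:dich}
\sum_j|\ell_j(F)|^2=\infty\ \text{ if }\varrho(f)<r_*,\qquad\sum_j|\ell_j(F)|^2<\infty\ \text{ if }\varrho(f)>r_* .
\end{equation}

\begin{thm}\label{thm:main}
Let $\omega>0$, and let $(\lambda,\mu)$ and $(\breve\lambda,\breve\mu)$ satisfy \eqref{eq:convex}. Let $D_0\Subset\Omega$ be bounded domains with smooth connected boundaries, let $x_*\in\partial D_0$, and let $B_{r_0}\subset\Omega\Subset B_{r_*}$. Let $\lambda_*\in\R$, $\mu_*<0$ and $\eta>0$.

There are real constants $(\hat\lambda_0,\hat\mu_0)$ within $\eta$ of $(\lambda_*,\mu_*)$, and a core $D$, with the following properties. The core is the image of $D_0$ under a homeomorphism equal to the identity for $|x-x_*|\ge\eta$. Its boundary is smooth except at $x_*$ and at a sequence of conical vertices converging to $x_*$. For
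\[
(\hat\lambda,\hat\mu)=(\hat\lambda_0+\rmi\delta,\ \hat\mu_0+\rmi\delta)
\]
and all small $\delta>0$, the problem \eqref{eq:lame} has a unique radiating solution $u_\delta$ for every source $f$. As $\delta\to0^+$:
\begin{enumerate}
\item[(i)] $u_\delta-F$ is uniformly bounded on $\{|x|\ge\tilde R\}$, for every $\tilde R>r_*^2/r_0$;
\item[(ii)] if $\varrho(f)<r_*$, then $E(u_\delta)\to\infty$, so CALR occurs;
\item[(iii)] if $\varrho(f)>r_*$, in particular if $f$ is supported outside $\overline{B_{r_*}}$, then $E(u_\delta)$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
Take $B$ centred at the origin, with radius larger than $r_*^2/r_0$. Take $\lambda_0$ and $I_0$ from Lemma \ref{lem:ell}, and choose $t_0\in I_0$ with $(D_0,t_0)$ regular. For a small $a>0$ put
\[
\phi_j(h)=a\,\ell_j(R^0h),\qquad h\in X_{K_0}.
\]
These are profiles. Indeed, if $h=A_{D_0}(t_0)w$ and $w=0$ in $\Omega$, then $R^0h=w$, so $\phi_j(h)=0$. Apply Theorem \ref{thm:prescribe} with accuracy $a$, and set $(\hat\lambda_0,\hat\mu_0)=(\lambda_0+t,t)$. Write $R_\delta=R_D(t+\rmi\delta)$.

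Let $r$ lie between $r_*^2/r_0$ and the radius of $B$, and put $K_r=\overline B\setminus B_r$. By \eqref{eq:decay},
\begin{equation}\label{eq:far}
\|\phi_j\|_{K_r}\le Ca\,(r_*/r')^{n_j}\qquad\text{for some }r'>r_*^2/r_0 .
\end{equation}
Thus \eqref{eq:prescribe} gives
\begin{equation}\label{eq:farfar}
\|R_\delta-R_{D_0}(t_0+\rmi\delta)\|_{K_r}\le Ca .
\end{equation}

We first restore the radiation condition. For $w\in\Hc$, let $\Lambda w\in X_{\partial B}$ be the traction of the radiating exterior solution that has the same trace as $w$ on $\partial B$. Let $\chi\in C_c^\infty(B\setminus\operatorname{supp}f)$ equal $1$ near $\overline\Omega$, and put $h_f=A^0(\chi F)$. Then $h_f\in X_{K_0}$ and $\phi_j(h_f)=a\ell_j(F)$. For $w=u_\delta-F+\chi F$, the problem \eqref{eq:lame} is equivalent to
\begin{equation}\label{eq:rad}
w=R_\delta(h_f+\Lambda w).
\end{equation}

The operator $A_{D_0}(z)-\Lambda$ is Fredholm for $z\notin\Zc$. Its index is zero, since it satisfies a G\aa rding inequality for nonreal $z$. At $z=t_0$ the coefficients are real, so an element of its kernel radiates no energy. That element vanishes by Rellich's lemma and unique continuation. Hence $I-R_{D_0}(t_0)\Lambda$ is invertible on the space $H^{1/2}(\partial B)^3$ of traces. By \eqref{eq:farfar}, we can fix $a$, independently of $f$, so that $I-R_\delta\Lambda$ has a uniformly bounded inverse on this space for small $\delta$. This proves unique solvability.

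Next we prove (i). Since $F$ solves \eqref{eq:free} near $\overline{B_{r_0}}$, \eqref{eq:decay} gives $|\ell_j(F)|\le C(r_*/r_0)^{n_j}$. By \eqref{eq:prescribe} and \eqref{eq:far},
\[
\|R_\delta h_f\|_{K_r}\le C+C\sum_j\Big(\frac{r_*^2}{r_0r'}\Big)^{n_j}\le C .
\]
Now \eqref{eq:rad} shows that $\Lambda w$ is bounded in $\Hc'$, and then that $w$ is bounded in $H^1(K_r)$. Taking $r<\tilde R$, we obtain (i) from interior estimates and the representation formula for radiating solutions.

Finally, put $h=h_f+\Lambda w$. This is bounded in $X_{K_0}$ as $\delta\to0$. Since the $\phi_j$ are real, \eqref{eq:energy} and \eqref{eq:prescribe} give
\[
E(u_\delta)=-\Im\la R_\delta h,\bar h\ra=\sum_j\tau_j(\delta)^2\,\big|a\ell_j(F)+\phi_j(\Lambda w)\big|^2+O(1).
\]
By \eqref{eq:far}, $\sum_j|\phi_j(\Lambda w)|^2$ is bounded. Therefore
\[
\frac{a^2}2\sum_j\tau_j(\delta)^2|\ell_j(F)|^2-C\le E(u_\delta)\le2a^2\sum_j|\ell_j(F)|^2+C .
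\]
Each $\tau_j(\delta)$ equals $1$ for small $\delta$. So (ii) and (iii) follow from \eqref{eq:dich}.
\end{proof}

\begin{rem}\label{rem:sources}
Suppose that $\operatorname{supp}f\subset B_{r_*}$ and that its complement is connected. Then $\varrho(f)<r_*$ unless $F=0$ outside $\operatorname{supp}f$. Indeed, an extension to $B_{r_*}$ agrees with $F$ on the connected set $B_{r_*}\setminus\operatorname{supp}f$. The two together form an entire radiating solution, which is zero. So every such source is either cloaked or was invisible to begin with. In particular, every nonzero point force in $B_{r_*}\setminus\overline\Omega$ is cloaked.
\end{rem}

\begin{rem}\label{rem:smooth}
The Rellich argument above applies to every smooth core and every $t\in I_0$. The lossless radiating problem is then well posed, and $E(u_\delta)=O(\delta)$ for every source. Thus, for these shell constants, the core has to be singular.
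\end{rem}

\begin{rem}
We have kept the sign of the loss used in \cite{DLL}. Since $R_D(\bar z)=\overline{R_D(z)}$, the same proof and the same core give the theorem for $\delta\to0^-$, with $|E|$ in place of $E$. So the result holds under either time convention.
\end{rem}

We end by showing that, when the device is a ball, no structure with critical radius $r_*$ can satisfy (i) with $\tilde R<r_*^2/r_0$.

\begin{prop}\label{prop:opt}
Let $\Omega=B_{r_0}$ and $\tilde R>r_0$. Consider any family of configurations for which \eqref{eq:lame} is well posed. Suppose that, for every source, $u-F$ is bounded on $\{|x|\ge\tilde R\}$ uniformly over the family. Then $E(u)$ is bounded over the family for every source with $\varrho(f)>\sqrt{r_0\tilde R}$.
\end{prop}

\begin{proof}
Let $F,F'$ solve \eqref{eq:free} near $\overline\Omega$. Let $v$ be the scattered field for the incident field $F$, and let $\partial_\nu$ be the traction. Put
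\[
\mathcal T(F,F')=\int_{\partial B_r}(\partial_\nu v\cdot F'-v\cdot\partial_\nu F')\,ds .
\]
By Betti's formula, this form is symmetric and does not depend on $r>r_0$, as long as $F'$ is a solution near $\overline{B_r}$. Also, $E(u)$ equals $\Im\mathcal T(F,\bar F)$ plus the flux of $v$. That flux is bounded by hypothesis.

Choose $r_1>r_0$, $r_2>\tilde R$ and $r'$ with $\sqrt{r_1r_2}<r'<\varrho(f)$. After a cutoff, every solution in $B_{r_1}$ is the potential of a source near $\overline\Omega$. The hypothesis and the uniform boundedness principle therefore give
\[
|\mathcal T(F,F')|\le C\|F\|_{L^2(B_{r_1})}\|F'\|_{L^2(B_{r_2})},
\]
uniformly over the family.

Decompose the given potential as $F=\sum F_n$, where $F_n$ is its component of degree $n$ under the action of rotations on vector fields. Each $F_n$ is an entire solution whose Cartesian components contain only spherical harmonics of degrees $n-1$, $n$ and $n+1$. By \eqref{eq:decay}, $\|F_n\|_{L^2(B_r)}\le C_r(r/r')^n$ for every $r$. Taking the geometric mean of the two bounds given by symmetry, we get
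\[
|\mathcal T(F_n,\bar F_k)|\le C\big(\sqrt{r_1r_2}/r'\big)^{n+k}.
\]
The right side is summable over $n$ and $k$, which completes the proof.
\end{proof}

\end{document}
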